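\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\alg}[1]{\textsf{#1}}

\title{Bilinear Games Decide Convergence:\\ An Equivalence Theorem for First-Order Min-Max Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for min-max optimization are usually designed on bilinear games and then analyzed on nonlinear problems, one algorithm at a time. We prove a single theorem that carries out the second step for all consistent linear first-order methods with fixed coefficients and geometrically fading memory. Such methods may use any number of stages, momentum, alternation between the players, and step sizes of either sign.

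Each method has an explicit number $\nu$, its viscosity. We show that three properties are equivalent: $\nu>0$; the method with small step size $h$ contracts the scalar game $w_1w_2$ at rate $1-\Omega(h^2)$; and the squared gradient norm of its last iterate decays at a rate arbitrarily close to $1/K$ on every smooth convex-concave problem. Every such method has the optimal complexity $\cO(\kappa\log(1/\varepsilon))$ under strong monotonicity, and it tolerates negative comonotonicity. A counterexample shows that convergence on bilinear games at a slower rate does not suffice.

As special cases, we obtain last-iterate guarantees for alternating momentum, alternating extrapolation, Lookahead, and gradient descent ascent with deterministic periodic step sizes. The proof rests on a rigidity property: a convex-concave function is nearly bilinear wherever its monotonicity inequality is nearly tight.
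\end{abstract}

\section{Introduction}

We consider the unconstrained min-max problem and its root-finding form
\begin{equation}\label{eq:problem}
\min_{w_1\in\R^{d_1}}\max_{w_2\in\R^{d_2}}\cL(w_1,w_2),
\qquad\qquad \text{find $x_*$ with } F(x_*)=0,
\end{equation}
where $x=(w_1,w_2)$ and $F=(F_1,F_2)=(\nabla_{w_1}\cL,-\nabla_{w_2}\cL)$. Gradient descent ascent (\alg{GDA}) with a constant step size diverges on $\cL=w_1w_2$. On strongly monotone problems with condition number $\kappa$ its complexity scales as $\kappa^2$, although $\kappa$ is achievable. Many repairs are known. They include extragradient (\alg{EG}) \cite{korpelevich}, past extragradient (\alg{PEG}) \cite{popov}, negative momentum \cite{gidel}, Lookahead \cite{lookahead}, alternating extrapolation \cite{lee}, dissipative coupling \cite{dgda}, and negative step sizes \cite{slingshot}.

Testing a repair on a bilinear game is an eigenvalue computation. Nonlinear guarantees have been much harder to obtain. The last-iterate rates of \alg{EG} and \alg{PEG} for Lipschitz monotone operators were found in 2022 with computer assistance \cite{glg,gtg,cai}. Negative momentum was proposed in 2019 and shown to converge on convex-concave problems in 2026 \cite{negmom}. Our starting point, the thesis of Choudhury \cite{thesis}, likewise develops a separate analysis for each of \alg{EG}, \alg{PEG} and \alg{GDA}. This leads to a basic question:
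\begin{center}
\emph{Which first-order methods solve convex-concave problems, and can a bilinear game tell us?}
\end{center}
A small step size $h$ does not settle the matter by linearization. The repairs above work through a damping effect of order $h^2$ per step. When the gradient is only Lipschitz, the error made by linearizing is also of order $h^2$.

\subsection{Main Contributions}

\begin{itemize}
\item \textbf{An equivalence theorem.} We attach a viscosity $\nu$ to every linear first-order method (Definition~\ref{def:method}). Its positivity is equivalent both to second-order damping of the game $w_1w_2$ and to last-iterate convergence at nearly the rate of \alg{EG} on all smooth convex-concave problems (Theorem~\ref{thm:equiv}).

\item \textbf{Optimal rates for every method that passes the test.} If $\nu>0$, the complexity on strongly monotone problems is $\cO(\kappa\log(1/\varepsilon))$ (Theorem~\ref{thm:strong}). With weight decay, the complexity on monotone problems is $\cO(1/\varepsilon)$ (Corollary~\ref{cor:decay}). The last-iterate rate extends to negatively comonotone problems (Corollary~\ref{cor:comonotone}).

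\item \textbf{Sharpness of the test.} Methods with $\nu<0$ need order $\kappa^2$ iterations at small step sizes. Some methods with $\nu=0$ converge on all bilinear games and yet fail on a fixed convex-concave problem for every small step size (Proposition~\ref{prop:counter}).

\item \textbf{Consequences for specific methods.} Table~\ref{tab:methods} lists the outcome of the test for common algorithms. In particular, \alg{GDA} with a deterministic periodic schedule attains the optimal strongly monotone rate, and the gradient at its last iterate tends to zero on convex-concave problems. The corresponding results of Shugart and Altschuler \cite{slingshot} use random step sizes and, in the convex-concave case, concern the best iterate.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Viscosity of common methods. Parameters and derivations are in Appendix~\ref{app:table}. When $\nu>0$, Theorems~\ref{thm:strong} and~\ref{thm:monotone} give the optimal linear rate and a last-iterate sublinear rate.}
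\label{tab:methods}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Method & $\nu$ & $\nu>0$ iff & Earlier nonlinear analysis\\
\midrule
\alg{EG}, \alg{PEG} & $2t-1$ & $t>1/2$ & \cite{korpelevich,popov,glg,gtg,cai}\\
Periodic \alg{GDA} & $-\sum_i a_ib_i$ & $\sum_i a_ib_i<0$ & a random schedule \cite{slingshot}\\
Simultaneous momentum & $-(1+\beta)/(1-\beta)$ & never & $\beta$ tuned to $\kappa$ \cite{iqc}\\
Alternating momentum & $-2\beta/(1-\beta)$ & $\beta<0$ & $\beta=-1/2$ \cite{negmom}\\
\alg{Alex-GDA} & $t_1+t_2-2$ & $t_1+t_2>2$ & $t_1,t_2>1$ and $\mu>0$ \cite{lee}\\
Simultaneous Lookahead & $(n-1)/(\alpha n)-1$ & $\alpha<1-1/n$ & \cite{pethick,sanyal}\\
Alternating Lookahead & $1/\alpha-1$ & $\alpha<1$ & \\
Dissipative \alg{GDA} & $1/t-1$ & $0<t<1$ & $\mu>0$ \cite{dgda}\\
\bottomrule
\end{tabular}
\end{table}

\section{Technical Preliminaries}

\subsection{Linear First-Order Methods}

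For real $\alpha,\beta$ and $v=(v_1,v_2)$, write $\D(\alpha,\beta)v=(\alpha v_1,\beta v_2)$. The following class is a two-block version of the general linear methods of numerical analysis \cite{butcher}.

\begin{definition}[Linear method]\label{def:method}
A linear method with $s$ stages consists of weights $a,b\in\R^s$ with $\sum_ia_i=\sum_ib_i=1$ and matrices $A_l,B_l\in\R^{s\times s}$, $l\ge0$. We require $|a_i|,|b_i|\le\Lambda$ and $|A_l^{ij}|,|B_l^{ij}|\le\Lambda\lambda^{2l}$ for some $\Lambda\ge1$ and $\lambda\in(0,1)$. With step size $h>0$, the method generates
\begin{equation}\label{eq:method}
x_k^i=x_k-h\sum_{l=0}^{k}\sum_{j=1}^s\D(A_l^{ij},B_l^{ij})F(x_{k-l}^j),
\qquad
x_{k+1}=x_k-h\sum_{i=1}^s\D(a_i,b_i)F(x_k^i).
\end{equation}
It is \emph{symmetric} if $a=b$ and $A_l=B_l$ for all $l$.
\end{definition}

No sign condition is imposed. The method is explicit if $A_0$ and $B_0$ are strictly lower triangular, and implicit methods are also allowed. Momentum methods take the form \eqref{eq:method} with their usual iterates among the stages $x_k^i$.

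\begin{definition}[Viscosity]
The \emph{offsets} of stage $i$ are $p_i=\sum_{l\ge0}\sum_jA_l^{ij}$ and $q_i=\sum_{l\ge0}\sum_jB_l^{ij}$. The \emph{viscosity} of the method is
\begin{equation}\label{eq:nu}
\nu=\theta_1+\theta_2-1,\qquad\text{where}\quad\theta_1=\sum_ia_iq_i,\quad\theta_2=\sum_ib_ip_i .
\end{equation}
\end{definition}

Thus $\theta_1$ is the average number of steps by which the first player anticipates the second, and $\theta_2$ is the reverse. Constant-step \alg{GDA} has $\nu=-1$, its alternating version has $\nu=0$, and standard \alg{EG} has $\nu=1$.

\subsection{Main Assumptions}

\begin{assumption}\label{as:main}
The operator $F$ is $L$-Lipschitz. Either $F$ is the operator in \eqref{eq:problem} for a differentiable $\cL$, or the method is symmetric.
\end{assumption}

The second alternative covers general root-finding problems. We call $F$ \emph{$\mu$-strongly monotone} if $\la F(x)-F(y),x-y\ra\ge\mu\|x-y\|^2$ for all $x,y$, and \emph{monotone} if this holds with $\mu=0$. The operator in \eqref{eq:problem} is monotone exactly when $\cL$ is convex-concave. We call $\cL$ \emph{$L$-smooth} if its gradient is $L$-Lipschitz.

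Throughout, $\eta=hL$, $\kappa=L/\mu$, and $R=\|x_0-x_*\|$ for a zero $x_*$ of $F$. The letters $c$ and $C$ denote small and large positive constants that may change between occurrences. These, and the constants in $\cO(\cdot)$, depend only on $(s,\Lambda,\lambda)$ and, when $\nu\neq0$ is assumed, on a positive lower bound for $|\nu|$. They never depend on $F$, $h$ or the dimension.

\section{Convergence Analysis}

We state the equivalence first and then its quantitative parts. The proofs are in Appendices~\ref{app:lemmas} and~\ref{app:proofs}.

\begin{theorem}[Equivalence theorem]\label{thm:equiv}
For any linear method, the following are equivalent.
\begin{enumerate}
\item[(i)] $\nu>0$.
\item[(ii)] There are $h_0,c',C'>0$ such that, on the scalar game $\cL=w_1w_2$, the iterates satisfy $\|x_K\|^2\le C'e^{-c'h^2K}\|x_0\|^2$ for all $h\le h_0$, all $x_0$ and all $K$.
\item[(iii)] For every $\gamma>0$ there are $\eta,C'>0$ such that, for every $L$-smooth convex-concave $\cL$ with a saddle point, the iterates with $h=\eta/L$ satisfy $\|F(x_K)\|^2\le C'L^2R^2/K^{1-\gamma}$ for all $x_0$ and $K\ge1$.
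\end{enumerate}
\end{theorem}

For $hL\le c$, Lemma~\ref{lem:slow} gives $\|F(x_k^i)\|\le2\|F(x_k)\|$. Hence the rates in this section hold at every stage as well.

\subsection{Convergence Guarantees for Strongly Monotone Operators}

\begin{theorem}\label{thm:strong}
Let Assumption~\ref{as:main} hold and let $F$ be $\mu$-strongly monotone with $\mu>0$. Suppose that
\[
hL\le c\ \text{ if }\nu>0,\qquad hL\le c\kappa^{-1/2}\ \text{ if }\nu=0,\qquad hL\le c\kappa^{-1}\ \text{ if }\nu<0 .
\]
Then $\|F(x_K)\|^2\le C(1-h\mu/4)^K\|F(x_0)\|^2$ for all $K\ge0$.
\end{theorem}

With the largest permitted step size, reducing the residual by a factor $\varepsilon\le1/2$ takes $\cO(\kappa\log\frac1\varepsilon)$, $\cO(\kappa^{3/2}\log\frac1\varepsilon)$ and $\cO(\kappa^2\log\frac1\varepsilon)$ iterations in the three cases. The first bound matches the lower bound $\Omega(\kappa\log\frac1\varepsilon)$ for first-order methods \cite{zhang}, up to the choice of error measure, which changes $\varepsilon$ by powers of $\kappa$. The second contains the $\kappa^{3/2}$ bound of \cite{lee} for alternating \alg{GDA}. The third is tight for small step sizes, as we show in Section~\ref{sec:sharp}.

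\subsection{Convergence Guarantees for Monotone Operators}

\begin{theorem}\label{thm:monotone}
Let Assumption~\ref{as:main} hold and let $F$ be monotone with a zero $x_*$. If $\nu>0$ and $hL\le c$, then for all $K\ge1$,
\begin{equation}\label{eq:last}
\|F(x_K)\|^2\le\frac{CR^2}{h^2K^{1-ChL}} .
\end{equation}
If moreover $a_i,b_i\ge0$ for all $i$, then $\|F(x_K)\|^2\le CR^2/(h^2K)$ and $x_K$ converges to a zero of $F$.
\end{theorem}

Every method in Table~\ref{tab:methods} except periodic \alg{GDA} has nonnegative weights. For signed weights and a known horizon $K\ge3$, the choice $h=c/(L\log K)$ in \eqref{eq:last} gives $\cO(L^2R^2\log^2K/K)$.

The standard device of gradually removing a regularizer (see, e.g., \cite{nesterov,diakonikolas}) turns Theorem~\ref{thm:strong} into an accelerated guarantee.

\begin{corollary}[Weight decay]\label{cor:decay}
In the setting of Theorem~\ref{thm:monotone}, take $h=c/L$. In epoch $j=0,1,\dots$, restart the method from the previous output and run $\lceil C2^j\rceil$ iterations on $F(x)+2^{-j}L(x-x_0)$. This produces a point with $\|F(x)\|\le\varepsilon$ after $\cO(1+LR/\varepsilon)$ iterations in total.
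\end{corollary}

This matches the deterministic lower bound $\Omega(LR/\varepsilon)$ of \cite{yoon}, and it holds for signed weights too.

\subsection{Convergence Guarantees for Non-Monotone Operators}

\begin{corollary}\label{cor:comonotone}
Theorem~\ref{thm:monotone} remains true if monotonicity is replaced by negative comonotonicity,
\[
\la F(x)-F(y),x-y\ra\ge-\rho\|F(x)-F(y)\|^2\quad\text{for all }x,y,\qquad\text{with }0\le\rho\le\nu h/4 .
\]
\end{corollary}

Every method with $\nu>0$ therefore tolerates $\rho$ of order $1/L$. The proof shows that negative comonotonicity acts exactly like a loss of $2\rho/h$ in viscosity.

\subsection{Sharpness of the Test}\label{sec:sharp}

\begin{proposition}[Linear test]\label{prop:linear}
Let $\cL=\frac\mu2(w_1^2-w_2^2)+\omega w_1w_2$ on $\R^2$, with $\mu\ge0$ and $L=\sqrt{\mu^2+\omega^2}>0$. For any linear method, any $x_0\ne0$ and $\eta=hL\le c$,
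\[
\log\frac{\|F(x_K)\|^2}{\|F(x_0)\|^2}=-K\big(2h\mu+\nu\eta^2+\cO(\eta h\mu+\eta^3)\big)+\cO(\eta).
\]
\end{proposition}

If $\nu<0$, the expression multiplying $-K$ is at most $3\eta/\kappa-|\nu|\eta^2/2\le9/(2|\nu|\kappa^2)$. No small step size then improves on $\kappa^2$. Taking $\mu=0$ and $h\omega=K^{-1/2}$ shows that, for large $K$, no linear method improves on the order $R^2/(h^2K)$ in Theorem~\ref{thm:monotone}.

The next result shows that the damping rate cannot be dropped from Theorem~\ref{thm:equiv}(ii).

\begin{proposition}\label{prop:counter}
There are an explicit symmetric method with $\nu=0$ and a $2$-smooth convex-concave function on $\R^2\times\R^2$ with a saddle point such that the following holds. The method converges on every bilinear game $w_1^\top\mathbf Bw_2$ when $hL<2$. On the given function, for every sufficiently small $h$, it has a trajectory with $\inf_k\|F(x_k)\|>0$.
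\end{proposition}

\subsection{Overview of the Analysis}

The main tool is the following lemma. Note that $\alpha$ and $\beta$ trade places in \eqref{eq:rigid}, just as they do for a bilinear function.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $F$ be monotone and $L$-Lipschitz, let $\sigma=\la F(x')-F(x),x'-x\ra$, and let $\alpha,\beta\in[0,1]$. If $F$ is the operator in \eqref{eq:problem}, or if $\alpha=\beta$, then
\begin{equation}\label{eq:rigid}
\big\|F\big(x+\D(\alpha,\beta)(x'-x)\big)-F(x)-\D(\beta,\alpha)\big(F(x')-F(x)\big)\big\|^2\le2L\sigma .
\end{equation}
For the operator in \eqref{eq:problem}, the left sides at $(\alpha,\beta)=(1,0)$ and $(0,1)$ add up to at most $2L\sigma$.
\end{lemma}

We use it to show that every linear method, after a change of variables, follows the implicit scheme
\[
z_{k+1}=z_k-h\Big(\tfrac{1-\nu}2F(z_k)+\tfrac{1+\nu}2F(z_{k+1})+E_k\Big)
\]
with an error $E_k$. Let $\sigma_k$ be the quantity $\sigma$ for the pair $z_k,z_{k+1}$. The nonlinear part of $\|E_k\|^2$ is of order $L\sigma_k$ on average, whereas the scheme lowers $\|F(z_k)\|^2$ by $2\sigma_k/h$. When $hL$ is a small constant, nonlinearity therefore supplies more decrease than it costs. What remains is the bilinear effect, whose sign is that of $\nu$.

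\section{A Special Case: Gradient Descent Ascent}

A \alg{GDA} step with step sizes $(\alpha,\beta)$ maps $x$ to $x-\D(\alpha,\beta)F(x)$. Repeating a cycle of step sizes $(ha_1,hb_1),\dots,(ha_s,hb_s)$ with $\sum_ia_i=\sum_ib_i=1$ gives a linear method with $p_i=\sum_{j<i}a_j$ and $q_i=\sum_{j<i}b_j$. Hence
\[
\nu=\sum_{i\ne j}a_ib_j-1=-\sum_ia_ib_i .
\]
Our guarantees for $\nu>0$ thus apply precisely to the cycles with $\sum_ia_ib_i<0$. One example is $(2h,0),(-h,h)$. Another is obtained by alternating the two patterns between which \cite{slingshot} randomizes, which gives $\nu=2$. For one cycle we give explicit constants.

\begin{theorem}\label{thm:gda}
Let the operator $F$ in \eqref{eq:problem} be $L$-Lipschitz and $\mu$-strongly monotone with $\mu\ge0$. Let $x_{k+1}$ result from $x_k$ by three \alg{GDA} steps with step sizes $(h,0)$, $(-h,h)$, $(h,0)$, where $h=1/(4L)$. Then
\[
\|F(x_{k+1})\|^2\le\Big(1-\frac{\mu}{18L}\Big)\|F(x_k)\|^2 .
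\]
\end{theorem}

\section{Conclusion}

For a linear method with fixed coefficients, the sign of \eqref{eq:nu} decides whether its last iterate nearly matches that of \alg{EG} on smooth convex-concave problems. A positive sign also gives the optimal strongly monotone rate.

\paragraph{Future Extensions.} Our results concern unconstrained problems with exact evaluations of $F$, and the admissible value of $hL$ depends on the method. Three questions remain open here.
\begin{enumerate}
\item Is the factor $K^{ChL}$ in \eqref{eq:last} necessary for signed weights? For such weights we do not prove that the iterates stay bounded on merely monotone problems.
\item Which methods with $\nu=0$ converge, at a slower rate, on all convex-concave problems?
\item Does a similar test govern stochastic oracles under the expected residual condition, or $(L_0,L_1)$-Lipschitz operators, as studied in \cite{thesis}?
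\end{enumerate}

\appendix

\section{Further Related Work}

\paragraph{General frameworks.} Stability criteria for families of methods on bilinear games appear in \cite{zhangyu,anagnostides}. Second-order damping is also visible in the high-resolution differential equations of \cite{lu,hrde}, and Proposition~\ref{prop:linear} is a computation of this familiar kind. Integral quadratic constraints give nonlinear guarantees by solving a semidefinite program for each method \cite{iqc}. Our contribution is the transfer from the bilinear computation to nonlinear discrete-time guarantees for the whole class \eqref{eq:method}.

\paragraph{Individual methods.} The closest nonlinear results are \cite{lee,slingshot,negmom}. They use convexity and concavity separately, as we do, and they give more explicit bounds for their particular algorithms. The paper \cite{negmom} also certifies further momentum parameters numerically. For Lookahead, \cite{pethick} treats two inner \alg{GDA} steps, and \cite{sanyal} states convergence and an averaged-iterate rate for $C^1$ monotone operators when $\alpha<1-1/n$.

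\paragraph{Borrowed ideas.} Treating explicit methods as inexact proximal steps is standard \cite{solodov,mokhtari}. The residual serves as a potential in \cite{glg,gtg,cai}. The case $\alpha=\beta$ of Lemma~\ref{lem:rigid} is a monotone analogue of Zarantonello's inequality for nonexpansive maps \cite{zarantonello}. Corollary~\ref{cor:comonotone} uses the known correspondence between comonotone and monotone operators \cite{bauschke} and the saddle envelope studied in \cite{grimmer}.

\section{Technical Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:rigid}}

Put $u=x'-x$, $y=x+\D(\alpha,\beta)u$ and $\bar G=F(x)+\D(\beta,\alpha)(F(x')-F(x))$.

\emph{The case $\alpha=\beta$.} For any vector $v$, monotonicity gives
\begin{align*}
0&\le(1-\alpha)\la F(y+v)-F(x),\alpha u+v\ra+\alpha\la F(y+v)-F(x'),v-(1-\alpha)u\ra\\
&=\la F(y+v)-\bar G,v\ra+\alpha(1-\alpha)\sigma
\ \le\ \la F(y)-\bar G,v\ra+L\|v\|^2+\sigma/4 .
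\end{align*}
The choice $v=(\bar G-F(y))/(2L)$ yields $\|F(y)-\bar G\|^2\le L\sigma$.

\emph{The min-max case.} Apply concavity in the second block, and then the gradient inequality in the first block at $x$ and at $x'$. This gives the first inequality below for all $v$. Exchanging the roles of the blocks gives the second:
\begin{equation}\label{eq:sandwich}
\cL(y_1+v,y_2)\ge M_-+\la\bar G_1,v\ra,\qquad \cL(y_1,y_2+v)\le M_+-\la\bar G_2,v\ra .
\end{equation}
Here
\begin{align*}
M_-&=(1-\beta)\cL(x)+\beta\cL(x')+\alpha(1-\beta)\la F_1(x),u_1\ra-\beta(1-\alpha)\la F_1(x'),u_1\ra,\\
M_+&=(1-\alpha)\cL(x)+\alpha\cL(x')-\beta(1-\alpha)\la F_2(x),u_2\ra+\alpha(1-\beta)\la F_2(x'),u_2\ra .
\end{align*}
Smoothness gives $\cL(y_1+v,y_2)\le\cL(y)+\la F_1(y),v\ra+\frac L2\|v\|^2$. Taking $v=(\bar G_1-F_1(y))/L$ in \eqref{eq:sandwich}, we get $\|F_1(y)-\bar G_1\|^2\le2L(\cL(y)-M_-)$. In the same way, $\|F_2(y)-\bar G_2\|^2\le2L(M_+-\cL(y))$. Therefore
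\[
\|F(y)-\bar G\|^2\le2L(M_+-M_-)=2L\big(\alpha(1-\beta)\sigma'+\beta(1-\alpha)\sigma''\big),
\]
where
\begin{align*}
\sigma'&=\cL(x')-\cL(x)+\la F_2(x'),u_2\ra-\la F_1(x),u_1\ra,\\
\sigma''&=\cL(x)-\cL(x')+\la F_1(x'),u_1\ra-\la F_2(x),u_2\ra .
\end{align*}
The cases $(\alpha,\beta)=(1,0)$ and $(0,1)$ show that $\sigma',\sigma''\ge0$. Both claims follow, because $\sigma'+\sigma''=\sigma$. \qed

\subsection{Rigidity along a Sequence}

Stages may lie outside the rectangle spanned by two consecutive iterates, so we need an extrapolating form of Lemma~\ref{lem:rigid}. For a sequence $(z_k)_{k\in\mathbb Z}$, write
\begin{equation}\label{eq:notation}
G_k=F(z_k),\quad\Delta_k=z_{k+1}-z_k,\quad\delta_k=G_{k+1}-G_k,\quad\sigma_k=\la\delta_k,\Delta_k\ra,\quad\Gamma_k=\Delta_k-\Delta_{k-1}.
\end{equation}

\begin{lemma}\label{lem:sequence}
Let $F$ be monotone and $L$-Lipschitz, let $N\ge2$ be an integer, and let $|p|,|q|\le N$. If $F$ is the operator in \eqref{eq:problem}, or if $p=q$, then
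\[
\big\|F(z_k+\D(p,q)\Delta_k)-G_k-\D(q,p)\delta_k\big\|+\|\delta_{k+1}-\delta_k\|\le C_N\Xi_k,
\]
where $\Xi_k=\sum_{|r-k|\le N}\big(\sqrt{L\sigma_r}+L\|\Gamma_r\|\big)$ and $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Take $k=0$. In this proof, constants depend only on $N$. Put
\[
\bar\Gamma=\sum_{|r|\le N}\|\Gamma_r\|,\qquad\bar\sigma=\la G_N-G_{-N},z_N-z_{-N}\ra,\qquad\xi=\sqrt{L\bar\sigma}+L\bar\Gamma .
\]
We have $z_r=z_0+r\Delta_0+\cO(\bar\Gamma)$ for $|r|\le N$. Apply Lemma~\ref{lem:rigid} to $z_{-N},z_N$ with $\alpha=\frac{N+p}{2N}$ and $\beta=\frac{N+q}{2N}$. The resulting point lies within $\cO(\bar\Gamma)$ of $z_0+\D(p,q)\Delta_0$, so
\[
F(z_0+\D(p,q)\Delta_0)=\bar G+\D(q,p)\bar\delta+\cO(\xi),
\qquad\bar G=\frac{G_N+G_{-N}}2,\quad\bar\delta=\frac{G_N-G_{-N}}{2N}.
\]
Using this with $(r,r)$ in place of $(p,q)$ gives $G_r=\bar G+r\bar\delta+\cO(\xi)$. Hence $G_0=\bar G+\cO(\xi)$, and $\delta_r=\bar\delta+\cO(\xi)$ for $-N\le r<N$. The left side of the claim is thus $\cO(\xi)$.

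To bound $\xi$, use the identity
\[
\bar\sigma=2N\sum_{r=-N}^{N-1}\sigma_r-\sum_{-N\le r<r'<N}\la\delta_r-\delta_{r'},\Delta_r-\Delta_{r'}\ra .
\]
The last sum is $\cO(\xi\bar\Gamma)$. Since $L\bar\Gamma\le\Xi_0$, we obtain $\xi^2\le C\Xi_0^2+C\xi\Xi_0$, and so $\xi\le C\Xi_0$.
\end{proof}

\subsection{Slow Variation}

\begin{lemma}\label{lem:slow}
Let $F$ be $L$-Lipschitz and $\eta\le c$. Then \eqref{eq:method} defines the stages uniquely. With $f_k=\|F(x_k)\|$, we have $\|F(x_k^i)\|\le2f_k$ and
\begin{align}
\|F(x_k^i)-F(x_k)\|+\|F(x_{k+1})-F(x_k)\|&\le C\eta f_k,\label{eq:slow1}\\
\|x_{k+1}-x_k+hF(x_k)\|&\le Ch\eta f_k,\label{eq:slow2}\\
\|x_k^i-x_k+h\D(p_i,q_i)F(x_k)\|&\le Ch(\eta+\lambda^k)f_k.\label{eq:slow3}
\end{align}
\end{lemma}

\begin{proof}
Given the past, the stage equations define a contraction with factor $s\Lambda\eta$ in the maximum norm over stages. This proves existence and uniqueness.

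Let $M_k=\max_i\|F(x_k^i)\|$. Suppose inductively that $M_r\le2f_r$ and $f_{r+1}\ge\lambda f_r$ for $r<k$. Then
\[
\|x_k^i-x_k\|\le hs\Lambda\Big(M_k+2f_k\sum_{l\ge1}\lambda^l\Big).
\]
Hence $M_k\le f_k+C\eta(M_k+f_k)$, which gives $M_k\le2f_k$ for small $\eta$. It follows that $x_k^i$ and $x_{k+1}$ lie within $Chf_k$ of $x_k$. This proves \eqref{eq:slow1}. It also gives $f_{k+1}\ge\lambda f_k$ for small $\eta$, which closes the induction.

Since the weights sum to one, \eqref{eq:slow2} follows from \eqref{eq:slow1}. For \eqref{eq:slow3}, insert the bound $\|F(x_{k-l}^j)-F(x_k)\|\le C\eta(l+1)\lambda^{-l}f_k$ into \eqref{eq:method}. The terms of $p_i$ and $q_i$ with $l>k$ contribute at most $Ch\lambda^kf_k$.
\end{proof}

\subsection{Normal Form and Energy Inequality}

Let $\tau=(\theta_1-\theta_2)/2$ and $\theta=(1+\nu)/2$, so that $\theta_1-\tau=\theta_2+\tau=\theta$. For symmetric methods $\tau=0$. From now on, \eqref{eq:notation} refers to the sequence
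\[
z_k=x_k+\D(0,\tau)(x_{k+1}-x_k)\quad(k\ge0),\qquad z_k=z_0\quad(k<0).
\]
For $k\ge0$ and $\eta\le c$, Lemma~\ref{lem:slow} gives
\begin{equation}\label{eq:compare}
G_k=F(x_k)+\cO(\eta\|F(x_k)\|),\qquad\Delta_k=-hG_k+\cO(h\eta\|G_k\|),\qquad\|\delta_k\|\le2\eta\|G_k\| .
\end{equation}
Define $E_k$, for $k\ge0$, by $\Delta_k=-h(G_k+\theta\delta_k+E_k)$. Taking the inner product with $\delta_k$ gives
\begin{equation}\label{eq:identity}
\|G_{k+1}\|^2-\|G_k\|^2=-\frac{2\sigma_k}h-\nu\|\delta_k\|^2-2\la\delta_k,E_k\ra .
\end{equation}
Call a positive sequence $(m_k)_{k\ge0}$ \emph{admissible} if $\lambda\le m_{k+1}/m_k\le1/\lambda$ for all $k$, and $m_{k+1}=\lambda m_k$ for all large $k$.

\begin{lemma}\label{lem:energy}
Let Assumption~\ref{as:main} hold, let $F$ be monotone, and let $\eta\le c$. For any value of $\nu$ and any admissible sequence,
\begin{equation}\label{eq:error}
\sum_{k\ge0}m_k\|E_k\|^2\le C\eta\sum_{k\ge0}m_k\frac{\sigma_k}h+C\eta^2\Big(\sum_{k\ge0}m_k\|\delta_k\|^2+m_0\|G_0\|^2\Big)
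\end{equation}
and
\begin{equation}\label{eq:energy}
\sum_{k\ge1}(m_{k-1}-m_k)\|G_k\|^2+\sum_{k\ge0}m_k\Big(\frac{\sigma_k}h+(\nu-C\eta)\|\delta_k\|^2\Big)\le2m_0\|G_0\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a sequence $u$ that vanishes at negative indices, let $\|u\|_m^2=\sum_{k\ge0}m_k\|u_k\|^2$. A shift by $l$ places multiplies this norm by at most $\lambda^{-|l|/2}$. By Lemma~\ref{lem:slow}, all sequences below grow at most like $(1+C\eta)^k$. Their norms are therefore finite for small $\eta$.

\emph{Step 1: locating the stages.} Put $g_k^i=F(x_k^i)$ and $v_k=x_{k+1}-x_k$ for $k\ge0$, and extend both by zero to $k<0$. Let $H_k=\max_{i,j}\|g_k^i-g_{k-1}^j\|$. For $l\ge0$ we have $\|g_{k-l}^j-g_k^i\|\le2\sum_{r=k-l}^kH_r$. The weights sum to one, so
\begin{equation}\label{eq:osc}
\|v_k+hg_{k-l}^j\|\le Ch\sum_{r=k-l}^kH_r .
\end{equation}
In particular, $\|v_k-v_{k-1}\|\le Ch(H_k+H_{k-1})$. Now $\Delta_k=v_k+\D(0,\tau)(v_{k+1}-v_k)$ for $k\ge0$, and $\Delta_k=0$ for $k<0$. It follows that
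\begin{equation}\label{eq:Gamma}
\|\Delta-v\|_m+\|\Gamma\|_m\le Ch\|H\|_m .
\end{equation}
By the definition of the offsets,
\[
x_k^i-x_k-\D(p_i,q_i)v_k=-\sum_{l\ge0}\sum_j\D(A_l^{ij},B_l^{ij})(v_k+hg_{k-l}^j).
\]
By \eqref{eq:osc}, this sequence has norm at most $Ch\|H\|_m\sum_l(l+1)\lambda^{3l/2}$. Also, $x_k+\D(p_i,q_i)v_k=z_k+\D(p_i,q_i-\tau)v_k$. Together with \eqref{eq:Gamma}, this gives
\begin{equation}\label{eq:position}
x_k^i=z_k+\D(p_i,q_i-\tau)\Delta_k+e_k^i\quad(k\ge0),\qquad\|e^i\|_m\le Ch\|H\|_m .
\end{equation}

\emph{Step 2: evaluating $F$ at the stages.} For $k\ge0$, let
\[
P_k=\max_i\big\|g_k^i-G_k-\D(q_i-\tau,p_i)\delta_k\big\| .
\]
Apply Lemma~\ref{lem:sequence} with a fixed integer $N\ge\max_i\{2,|p_i|,|q_i-\tau|\}$. Assumption~\ref{as:main} permits this, since $p_i=q_i-\tau$ for symmetric methods. By \eqref{eq:Gamma} and \eqref{eq:position},
\[
\|P\|_m+\|\Xi\|_m\le C\|\sqrt{L\sigma}\|_m+C\eta\|H\|_m .
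\]
On the other hand, $H_0\le C\|G_0\|$, and $H_k\le C(P_k+P_{k-1}+\|\delta_k\|+\|\delta_{k-1}\|)$ for $k\ge1$. Substitute these bounds and absorb $C\eta\|P\|_m$ into the left side:
\begin{equation}\label{eq:P}
\|P\|_m+\|\Xi\|_m\le C\|\sqrt{L\sigma}\|_m+C\eta\big(\|\delta\|_m+\sqrt{m_0}\,\|G_0\|\big).
\end{equation}

\emph{Step 3: the normal form.} Summing over the stages gives
\[
v_k=-h\big(G_k+\D(\theta_1-\tau,\theta_2)\delta_k+\cO(P_k)\big).
\]
Hence $v_{k+1}-v_k=-h\delta_k+h\,\cO(P_k+P_{k+1}+\|\delta_{k+1}-\delta_k\|)$. The coefficient of $-h\delta_k$ in $\Delta_k$ is therefore $\D(\theta_1-\tau,\theta_2+\tau)=\theta I$, and
\begin{equation}\label{eq:Epoint}
\|E_k\|\le C\big(P_k+P_{k+1}+\|\delta_{k+1}-\delta_k\|\big).
\end{equation}
Lemma~\ref{lem:sequence} bounds the last term by $C\Xi_k$. Since $L=\eta/h$, \eqref{eq:P} proves \eqref{eq:error}.

\emph{Step 4: the energy inequality.} Let $C_0$ be the constant in \eqref{eq:error}. In \eqref{eq:identity}, use
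\[
2\|\delta_k\|\|E_k\|\le C_0\eta\|\delta_k\|^2+\frac{\|E_k\|^2}{C_0\eta}.
\]
Multiply by $m_k$ and sum. By \eqref{eq:error}, the terms containing $E_k$ contribute at most $\sum_km_k\sigma_k/h+\eta\|\delta\|_m^2+\eta m_0\|G_0\|^2$. Summation by parts on the left side gives \eqref{eq:energy}.
\end{proof}

\section{Missing Proofs}\label{app:proofs}

In the next two proofs we fix $K\ge1$, specify $m_0,\dots,m_{K-1}$, and set $m_k=\lambda m_{k-1}$ for $k\ge K$. In the first sum of \eqref{eq:energy}, the term $k=K$ is then $(1-\lambda)m_{K-1}\|G_K\|^2$, and all later terms are nonnegative. By \eqref{eq:compare}, it suffices to prove the residual bounds for $G_K$.

\subsection{Proof of Theorem~\ref{thm:strong}}

Strong monotonicity and \eqref{eq:compare} give $\sigma_k/h\ge\frac{h\mu}2\|G_k\|^2$ and $\|\delta_k\|^2\le4\eta^2\|G_k\|^2$. Since $h\mu=\eta/\kappa$, each of the three step size conditions implies
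\[
\frac{\sigma_k}h+(\nu-C\eta)\|\delta_k\|^2\ge\frac{h\mu}4\|G_k\|^2 .
\]
Take $m_k=(1-h\mu/4)^{-k}$ for $k<K$, which is admissible for small $\eta$. For $1\le k<K$ we have $m_{k-1}-m_k=-\frac{h\mu}4m_k$, so these terms of \eqref{eq:energy} are offset by its second sum. We are left with $(1-\lambda)m_{K-1}\|G_K\|^2\le2\|G_0\|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:monotone}}

Fix $k_0\ge2$ with $1+1/k_0\le1/\lambda$. For a parameter $\gamma\in[0,1/2]$, set
\[
n_k=(k+k_0)^{-\gamma},\qquad m_k=(k+k_0)^{1-\gamma}\quad(k<K),\qquad S=\sum_{k=0}^{K-1}n_k\|G_{k+1}\|^2 .
\]
Then $m_k-m_{k-1}\le n_{k-1}$. Take $\eta$ so small that $\nu-C\eta\ge\nu/2$ in \eqref{eq:energy}. That inequality, followed by \eqref{eq:error}, gives
\begin{equation}\label{eq:S}
K^{1-\gamma}\|G_K\|^2\le C(\|G_0\|^2+S),\qquad\sum_{k\ge0}m_k\|E_k\|^2\le C_1\eta(\|G_0\|^2+S),
\end{equation}
where $C$ and $C_1$ do not depend on $\gamma$. As $h\|G_0\|\le CR$, it remains to prove $h^2S\le CR^2$.

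\paragraph{Arbitrary weights.} Take $\gamma=4C_1\eta/\nu$, which is at most $1/2$ for small $\eta$. Let $u_k=z_k-x_*+h(\theta-1)G_k$. Then $u_{k+1}=u_k-hG_{k+1}-hE_k$, and expanding the square gives
\[
\|u_{k+1}\|^2-\|u_k\|^2=-2h\la G_{k+1},z_{k+1}-x_*\ra-\nu h^2\|G_{k+1}\|^2-2h\la u_k,E_k\ra+h^2\|E_k\|^2 .
\]
The first term on the right is nonpositive by monotonicity. For $k<K$,
\[
2hn_k\|u_k\|\|E_k\|\le\frac{\gamma n_k}{k+k_0}\|u_k\|^2+\frac{h^2m_k}\gamma\|E_k\|^2,
\qquad\frac{\gamma n_k}{k+k_0}\le n_{k-1}-n_k,\qquad n_k\le\frac{m_k}\gamma .
\]
Consequently,
\[
n_k\|u_{k+1}\|^2-n_{k-1}\|u_k\|^2\le-\nu h^2n_k\|G_{k+1}\|^2+\frac{2h^2}\gamma m_k\|E_k\|^2 .
\]
Sum over $k<K$, and use $n_{-1}\le1$, \eqref{eq:S} and the choice of $\gamma$:
\[
\nu h^2S\le\|u_0\|^2+\frac\nu2h^2(\|G_0\|^2+S).
\]
Since $\|u_0\|\le CR$, we get $h^2S\le CR^2$. This proves \eqref{eq:last}.

\paragraph{Nonnegative weights.} Take $\gamma=0$. Write $Q_1=\|F_1(x_k)\|^2$, $Q_2=\|F_2(x_k)\|^2$ and $\epsilon_k=(\eta+\lambda^k)\|F(x_k)\|^2$. Put $T_k=\sum_i\la\D(a_i,b_i)F(x_k^i),x_k^i-x_*\ra$. Lemma~\ref{lem:slow} gives
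\begin{multline}\label{eq:distance}
\|x_{k+1}-x_*\|^2-\|x_k-x_*\|^2\\
=-2hT_k+h^2\Big(1-2\sum_ia_ip_i\Big)Q_1+h^2\Big(1-2\sum_ib_iq_i\Big)Q_2+\cO(h^2\epsilon_k).
\end{multline}
For a symmetric method, $T_k\ge0$ and both brackets equal $-\nu$. In this case put $V_k=\|x_k-x_*\|^2$.

Otherwise $F$ comes from a convex-concave $\cL$. At every point $y$,
\[
\la F_1(y),y_1-w_{1*}\ra\ge\cL(y)-\cL(x_*),\qquad\la F_2(y),y_2-w_{2*}\ra\ge\cL(x_*)-\cL(y).
\]
The weights are nonnegative and $\sum_i(a_i-b_i)=0$. By \eqref{eq:slow3} and smoothness,
\[
T_k\ge\sum_i(a_i-b_i)\big(\cL(x_k^i)-\cL(x_k)\big)=h\sum_i(a_i-b_i)(q_iQ_2-p_iQ_1)+\cO(h\epsilon_k).
\]
The right side of \eqref{eq:distance} is thus at most $h^2(1-2\theta_2)Q_1+h^2(1-2\theta_1)Q_2+Ch^2\epsilon_k$. By \eqref{eq:slow2}, we also have $\cL(x_{k+1})-\cL(x_k)=h(Q_2-Q_1)+\cO(h\epsilon_k)$. In this case put
\[
V_k=\|x_k-x_*\|^2+h(\theta_1-\theta_2)\big(\cL(x_k)-\cL(x_*)\big).
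\]
By smoothness, $V_k=(1+\cO(\eta))\|x_k-x_*\|^2$.

In both cases, for small $\eta$,
\[
V_{k+1}-V_k\le-\frac\nu2h^2\|F(x_k)\|^2+Ch^2\lambda^k\|F(x_k)\|^2 .
\]
By \eqref{eq:slow1}, $\|F(x_k)\|\le(1+C\eta)^kLR$, so the last terms add up to at most $CR^2$. Hence $h^2\sum_k\|F(x_k)\|^2\le CR^2$. This bounds $S$ and proves the rate.

The same inequality shows that $V_k$ converges for each zero $x_*$, that $(x_k)$ is bounded, and that $F(x_k)\to0$. Choose a cluster point of $(x_k)$ as $x_*$. Then $V_k\to0$, so $x_k\to x_*$. \qed

\subsection{Proof of Proposition~\ref{prop:linear}}

Here $F(x)=Jx$, with $\|Jx\|=L\|x\|$, $\la Jx,x\ra=\mu\|x\|^2$, and
\[
J\D(p,q)-\D(q,p)J=\mu\D(p-q,q-p).
\]
By \eqref{eq:slow3} and \eqref{eq:compare}, the errors in \eqref{eq:position} satisfy $\|e_k^i\|\le Ch(\eta+\lambda^k)\|G_k\|$. Hence $P_k\le C(h\mu+\eta^2+\eta\lambda^k)\|G_k\|$. Also, $\|\delta_{k+1}-\delta_k\|=L\|\Delta_{k+1}-\Delta_k\|\le C\eta^2\|G_k\|$. By \eqref{eq:Epoint}, $\|E_k\|$ obeys the same bound as $P_k$. Finally, \eqref{eq:compare} gives
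\[
\sigma_k/h=h\mu(1+\cO(\eta))\|G_k\|^2,\qquad\|\delta_k\|^2=\eta^2(1+\cO(\eta))\|G_k\|^2 .
\]
Substituting into \eqref{eq:identity}, we obtain
\[
\frac{\|G_{k+1}\|^2}{\|G_k\|^2}=1-2h\mu-\nu\eta^2+\cO(\eta h\mu+\eta^3+\eta^2\lambda^k).
\]
Take logarithms, using $h\mu\le\eta$, and sum over $k<K$. Passing from $G_k$ to $F(x_k)$ adds $\cO(\eta)$. \qed

\subsection{Proof of Theorem~\ref{thm:equiv}}

On $w_1w_2$, Proposition~\ref{prop:linear} reads $\log(\|x_K\|^2/\|x_0\|^2)=-K(\nu h^2+\cO(h^3))+\cO(h)$. Hence (i) and (ii) are equivalent. Theorem~\ref{thm:monotone}, with $\eta$ small in terms of $\gamma$, shows that (i) implies (iii).

Now suppose that $\nu\le0$, and fix any $h$ and $L$. For large $K$, the game $\omega w_1w_2$ with $h\omega=K^{-1/3}$ is $L$-smooth. Apply Proposition~\ref{prop:linear} with its own Lipschitz constant $\omega$. This gives
\[
\|F(x_K)\|^2\ge c\,\omega^2R^2=\frac{cR^2}{h^2K^{2/3}},
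\]
which contradicts (iii) for $\gamma<1/3$. \qed

\subsection{Proof of Corollary~\ref{cor:decay}}

Let $\mu_j=2^{-j}L$ and $F^j(x)=F(x)+\mu_j(x-x_0)$. This operator is $\mu_j$-strongly monotone and satisfies Assumption~\ref{as:main} with constant $2L$. By Theorem~\ref{thm:strong}, epoch $j$ reduces $\|F^j\|$ by a factor of at least four.

The zero $\bar x_j$ of $F^j$ satisfies $\la x_0-\bar x_j,\bar x_j-x_*\ra\ge0$, so $\|\bar x_j-x_0\|\le R$. We claim that the output $y_j$ of epoch $j$ satisfies $\|F^j(y_j)\|\le\mu_jR$. This holds for $j=0$. If it holds for $j$, then $\|y_j-\bar x_j\|\le R$ and $\|y_j-x_0\|\le2R$. Therefore
\[
\|F(y_j)\|\le3\mu_jR,\qquad\|F^{j+1}(y_j)\|\le\mu_jR+2\mu_{j+1}R=4\mu_{j+1}R .
\]
The second inequality proves the claim for $j+1$. The first proves the corollary, since epochs $0,\dots,j$ cost $\cO(2^j)$ iterations. \qed

\subsection{Proof of Corollary~\ref{cor:comonotone}}

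For small $\eta$ we have $\rho L\le1/2$, so $\Phi(x)=x+\rho F(x)$ is a bi-Lipschitz bijection. The operator $\tilde F=F\circ\Phi^{-1}$ is monotone and $2L$-Lipschitz, and it has the same zeros as $F$.

If $F$ comes from $\cL$, define
\[
\tilde\cL(\Phi(x))=\cL(x)+\tfrac\rho2\big(\|F_1(x)\|^2-\|F_2(x)\|^2\big).
\]
Along any Lipschitz curve $x(t)$, its derivative is $\la\nabla\cL(x),\frac d{dt}\Phi(x)\ra$ almost everywhere. Integrating along preimages of segments shows that $\tilde\cL$ is differentiable with $\nabla\tilde\cL\circ\Phi=\nabla\cL$. Hence $\tilde F$ comes from $\tilde\cL$.

Since $\tilde F(\Phi(x_k^i))=F(x_k^i)$, the iterates $x_k$ and the stages $\Phi(x_k^i)$ form a run of a linear method on $\tilde F$. It has the same coefficients, except that $(\rho/h)I$ is subtracted from $A_0$ and $B_0$. Its viscosity is $\nu-2\rho/h\ge\nu/2$, and it satisfies Definition~\ref{def:method} with $\Lambda+\nu/4$ in place of $\Lambda$. Apply Theorem~\ref{thm:monotone} to this run. The identity $\tilde F(x)=F(x-\rho\tilde F(x))$ gives $\|F(x)\|\le\frac32\|\tilde F(x)\|$, which completes the proof. \qed

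\subsection{Proof of Proposition~\ref{prop:counter}}

Consider the method
\begin{gather*}
y_k=x_k-\tfrac h2F(x_k),\qquad y_k'=x_k-\tfrac h2F(y_k),\qquad x_k^\pm=x_k\pm hF(x_k),\\
x_{k+1}=x_k-hF(y_k')+h\big(F(x_k^+)+F(x_k^-)-2F(x_k)\big).
\end{gather*}
It has $\theta_1=\theta_2=1/2$, so $\nu=0$. For $F(x)=Jx$ the last bracket vanishes, and $x_{k+1}=\pi(-hJ)x_k$ with $\pi(\zeta)=1+\zeta+\zeta^2/2+\zeta^3/4$. On a bilinear game, $J$ is skew-symmetric. The method converges because $\pi(0)=1$ and
\[
|\pi(\mathrm it)|^2=1-t^4/4+t^6/16<1\qquad(0<|t|<2).
\]

Now let $\psi(w)=\frac12\max\{\|w\|-1,0\}^2$ on $\R^2$, and let $\cL=\la w_1,w_2\ra+\psi(w_1)-\psi(w_2)$. This function is convex-concave and $2$-smooth, with a saddle point at the origin. Identify $\R^2$ with $\mathbb C$. The plane $\{(w,\mathrm iw)\}$ is invariant under $F$, which acts on it as $w\mapsto\mathrm iw+\nabla\psi(w)$. One iteration is therefore a continuous map $T$ of $\mathbb C$ that commutes with rotations.

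Let $h$ be small. At $w=1/2$ all stages lie in the unit disk, so $|T(1/2)|<1/2$. At $w=1$ we have $y_k=1-\mathrm ih/2$ and $\nabla\psi(y_k)=\cO(h^2)$. Hence $y_k'=1-\mathrm ih/2-h^2/4+\cO(h^3)$, which lies in the unit disk. It follows that
\[
T(1)=\pi(-\mathrm ih)+2h\big(1-(1+h^2)^{-1/2}\big)+\cO(h^4),\qquad|T(1)|=1+h^3+\cO(h^4)>1 .
\]
By continuity, $|T(r)|=r$ for some $r\in(1/2,1)$. The circle of radius $r$ is invariant, and $\|F\|\ge r$ on it. \qed

\subsection{Proof of Theorem~\ref{thm:gda}}

In this proof, write $x=x_k$, $G=F(x)$, $G'=F(x_{k+1})$, $\Delta=x_{k+1}-x$, $\delta=G'-G$ and $\sigma=\la\delta,\Delta\ra$. Subscripts on $G$ and $G'$ denote blocks. Let $y$ and $y'$ be the points reached after one and two steps, and set
\[
e=F(y)-(G_1,G_2'),\qquad r=F_1(y')-G_1',\qquad E=(r-e_1,e_2).
\]
Adding the three steps gives $\Delta=-h(G'+E)$. Put $W=\|\delta+E\|=\|G+\Delta/h\|$.

The point $y$ lies within $hW$ of $x+\D(1,0)\Delta$, and $y'$ lies within $h\|e_1\|$ of $x+\D(0,1)\Delta$. By Lemma~\ref{lem:rigid} and $hL=1/4$, there are $\xi_1,\xi_2\ge0$ with
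\[
\xi_1^2+\xi_2^2\le2L\sigma,\qquad\|e\|\le\xi_1+W/4,\qquad\|r\|\le\xi_2+\|e\|/4 .
\]
Hence $\|E\|\le\xi_2+\frac54\xi_1+\frac5{16}W\le\sqrt{41L\sigma/8}+\frac5{16}W$. The inequality $(u+v)^2\le\frac54u^2+5v^2$ gives $\|E\|^2\le7L\sigma+W^2/2$. Since $\sigma=-h\la\delta,G'+E\ra$,
\[
\|G'\|^2-\|G\|^2=-\frac{2\sigma}h+\|E\|^2-W^2\le-L\sigma-\frac{W^2}2 .
\]
This settles the case $\mu=0$. For $\mu>0$ we have $L\sigma\ge\|\Delta/h\|^2/(16\kappa)$. By the Cauchy--Schwarz inequality,
\[
\|G\|^2\le(\|\Delta/h\|+W)^2\le(16\kappa+2)(L\sigma+W^2/2).
\]
The claim follows from $16\kappa+2\le18\kappa$. \qed

\section{Details of Table~\ref{tab:methods}}\label{app:table}

\paragraph{\alg{EG} and \alg{PEG}.} The update uses $F$ at $\hat x_k=x_k-thF(x_k)$ or at $\hat x_k=x_k-thF(\hat x_{k-1})$, with $\hat x_0=x_0$ in the second case. Both offsets equal $t$, so $\nu=2t-1$.

\paragraph{Momentum.} Each block follows $y_{k+1}=y_k-(1-\beta)hg_k+\beta(y_k-y_{k-1})$, where $|\beta|<1$, $y_{-1}=y_0$, and $g_k$ is the evaluated block of $F$. Then $x_k=y_k+\frac\beta{1-\beta}(y_k-y_{k-1})$ satisfies $x_{k+1}=x_k-hg_k$ and $y_k=x_k+h\sum_{l=1}^k\beta^lg_{k-l}$. Simultaneous updates give $\theta_1=\theta_2=-\beta/(1-\beta)$. With alternation, the second player sees $y_{k+1}$ in the first block, which raises $\theta_2$ by one.

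\paragraph{\alg{Alex-GDA}.} The stages are $x_k^1=x_k-h\D(0,t_2-1)F(x_{k-1}^2)$, with $x_0^1=x_0$, and $x_k^2=x_k-h\D(t_1,0)F(x_k^1)$. The weights are $a=(1,0)$ and $b=(0,1)$. Hence $\theta_1=t_2-1$ and $\theta_2=t_1$.

\paragraph{Lookahead.} The method takes $n$ \alg{GDA} steps of size $h/(\alpha n)$ and then moves $x_k$ by $\alpha>0$ times the resulting displacement. Inner step $j$ has weight $1/n$ and offsets $(j-1)/(\alpha n)$, so $\theta_1=\theta_2=(n-1)/(2\alpha n)$. Alternating inner steps raise $\theta_2$ by $1/(\alpha n)$.

\paragraph{Dissipative \alg{GDA}.} For $0<t<1$ and $\hat y_0=y_0$, the updates are $y_{k+1}=y_k-2hF(y_k)-t(y_k-\hat y_k)$ and $\hat y_{k+1}=\hat y_k+t(y_k-\hat y_k)$. The mean $x_k=(y_k+\hat y_k)/2$ satisfies $x_{k+1}=x_k-hF(y_k)$ and $y_k=x_k-h\sum_{l=1}^k(1-2t)^{l-1}F(y_{k-l})$. Hence $\theta_1=\theta_2=1/(2t)$.

\end{document}
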